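\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frakf}{{\mathfrak f}}
\newcommand{\frakl}{{\mathfrak l}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\frakq}{{\mathfrak q}}
\newcommand{\frakN}{{\mathfrak N}}
\newcommand{\rhobar}{\overline{\rho}_{E,p}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
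\DeclareMathOperator{\St}{St}
\numberwithin{equation}{section}

\title[Signature $(p,p,3)$ over imaginary quadratic fields]{On the Fermat Equation of Signature $(p,p,3)$ over Imaginary Quadratic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $x^p+y^p=z^3$ over imaginary quadratic fields, with no divisibility condition on the solution and no congruence condition on $p$. Assuming two standard modularity conjectures, we show that there are no non-trivial primitive solutions for large $p$ over every such field in which $3$ is inert, and over almost every one in which $3$ ramifies. For $\Q(\sqrt{-d})$ with $d=1,7,19,43,67$ we need only Serre's modularity conjecture and the bound is explicit; over $\Q(i)$ it is $p\ge 19$. Both results rest on an unconditional proof that the mod $p$ representation of the Frey curve is surjective.
\end{abstract}

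\maketitle

\section{Introduction}

The modular method attaches an elliptic curve to a putative solution of a Fermat type equation and compares its mod $p$ Galois representation with finitely many newforms. It runs into difficulty when one of these newforms comes from a trivial solution. For $x^p+y^p=z^3$ this happens over every number field, because $(1,-1,0)$ gives an elliptic curve with complex multiplication (CM). Over $\Q$ the difficulty was overcome by Darmon and Merel \cite{DM}, who studied rational points on modular curves attached to normalizers of Cartan subgroups.

Freitas and Siksek \cite{FS} developed the method over totally real fields, and \c{S}eng\"un and Siksek \cite{SS} did so over general number fields, assuming two modularity conjectures. In this setting the CM form has been avoided by requiring the primes above $3$ to divide $xy$. Mocanu \cite{Moc} and Kumar and Sahoo \cite{KS} treat such solutions over totally real fields. I\c{s}\i k, Kara and \"Ozman \cite[Theorem 1.1]{IKO} treat them over fields of narrow class number one which contain $\zeta_3$ and have a single prime above $3$. Kara, Nomden and \"Ozman \cite{KNO} give an $S$-unit criterion and deduce, under the two conjectures, that there are no such solutions for large $p$ over $K=\Q(\sqrt{-d})$ when $d\geq 2$, $d\equiv1\pmod 3$ and $3\nmid h_Kh_{K(\zeta_3)}$.

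For unrestricted solutions over imaginary quadratic fields, the best statement we know of is \cite[Theorem 1.2]{IKO}. It concerns $d\in\{1,7,19,43,67\}$ and those exponents $p\equiv 3\pmod 4$ which split in $K$ and exceed a constant that is not made explicit. Elsewhere CM forms have been discarded by assuming a further conjecture on large Galois images, as in \cite{Tu} and \cite{CPV}.

\subsection{Our results}
Let $K$ be an imaginary quadratic field with ring of integers $\calO_K$, discriminant $D_K$ and class number $h_K$. For a prime $p$ consider
\begin{equation}\label{maineqn}
a^p+b^p=c^3,\qquad a,b,c\in\calO_K.
\end{equation}
A solution is \textbf{non-trivial} if $abc\ne0$, and \textbf{primitive} if $a,b,c$ are pairwise coprime. For a prime $q\equiv1\pmod3$ define the non-zero integer
\[
R_q=q\prod_{\substack{t\equiv 2\ (\mathrm{mod}\ 3)\\ t^2<4q}}(t^2-q)(t^2-4q).
\]
We call $K$ \textbf{admissible} if one of the following holds:
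\begin{itemize}
\item $3$ is inert in $K$;
\item $3$ ramifies in $K$, and for every prime $\ell\ge5$ there is a prime $q\equiv1\pmod 3$ with $q\mid D_K$ and $\ell\nmid R_q$.
\end{itemize}
Thus $\Q(\sqrt{-d})$ is admissible for every positive squarefree $d\equiv1\pmod3$. We show in Section \ref{sec:examples} that almost all $K$ in which $3$ ramifies are admissible as well, so that admissible fields have density $5/8$.

\begin{theorem}\label{thm1}
Let $K$ be an admissible field satisfying Conjectures \ref{conj1} and \ref{conj2}. There is a constant $B_K$, depending only on $K$, such that for $p>B_K$ equation \eqref{maineqn} has no non-trivial primitive solution.
\end{theorem}

\begin{theorem}\label{thm2}
Let $K=\Q(\sqrt{-d})$ with $d\in\{1,7,19,43,67\}$, and assume Conjecture \ref{conj1} for $K$. Then \eqref{maineqn} has no non-trivial primitive solution for any prime $p\ge p_d$, where
\[
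p_1=19,\qquad p_7=p_{19}=p_{67}=103,\qquad p_{43}=211.
\]
\end{theorem}

Theorem \ref{thm1} has no hypothesis on the solution or on class numbers. Its conclusion is false over $\Q(\sqrt{-3})$, where $(\zeta_3,\zeta_3^2,-1)$ is a solution for all $p\geq5$. Theorem \ref{thm2} removes both conditions on the exponent from \cite[Theorem 1.2]{IKO}, and uses the newform computations of that paper. The two theorems are deduced from the following result, which depends on no conjecture.

\begin{theorem}\label{thm3}
Let $K$ be admissible. There is a constant $C_K$ such that, if $E$ is the Frey curve \eqref{Frey} of a non-trivial primitive solution with exponent $p>C_K$ and $p\nmid D_K$, then $\rhobar$ is surjective. One can take $C_K=101$ if $h_K=1$, and $C_K=17$ if $K=\Q(i)$.
\end{theorem}

For normalizers of Cartan subgroups we follow the strategy of Mazur \cite{Maz} and of Darmon and Merel; see also Ellenberg \cite{El} for $\Q$-curves. The Frey curve need not be isogenous to its conjugate, so we need a quotient of a modular Jacobian with rank zero over $K$ itself. Since $3$ does not split, $K$ embeds in the quaternion algebra ramified at $3$ and $\infty$, and we find the quotient from the resulting toric periods. Such periods were used for formal immersions by Parent \cite{Par}; see also \cite{Yap}. The Hecke operators permute the cusps of our curves, and for this reason we construct a suitable newform of every relevant local type at $p$. The primes not reached by the formal immersion are handled with a modular unit, in the spirit of Bilu and Parent \cite{BP}. Finally, when the prime above $3$ does not divide $ab$, the argument of \cite{SS} no longer excludes fake elliptic curves. We exclude them by applying class field theory to Jordan's canonical characters \cite{Jo}.

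\section{Preliminaries}

From now on $K\ne\Q(\sqrt{-3})$ is an imaginary quadratic field with a single prime $\lambda$ above $3$, and $e=v_\lambda(3)$. We write $G_K$ for its absolute Galois group, $G_\frakq$ and $I_\frakq$ for decomposition and inertia groups at a prime $\frakq$, and $\chi_p$ for the mod $p$ cyclotomic character.

\subsection{Conjectures}
Complex and mod $p$ eigenforms over $K$ are as in \cite[Sections 2 and 3]{SS}. They always have weight two.

\begin{prop}[\cite{SS}, Proposition 2.1]\label{lift}
For each ideal $\frakN$ and all sufficiently large $p$, every mod $p$ eigenform of level $\frakN$ is the reduction of a complex eigenform.
\end{prop}

The two conjectures below are those assumed in \cite{IKO} and \cite{KNO}. We state only the cases that we use.

\begin{conj}[Serre's modularity conjecture; see \cite{SS}]\label{conj1}
Let $p\geq5$ be unramified in $K$. Let $\overline\rho:G_K\to\GL_2(\overline\F_p)$ be continuous and irreducible, with determinant $\chi_p$ and Serre conductor $\frakN$, and finite flat at all primes above $p$. Then there is a mod $p$ eigenform $\Theta$ of level $\frakN$ with $\tr\overline\rho(\Frob_\frakq)=\Theta(T_\frakq)$ for all $\frakq\nmid p\frakN$.
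\end{conj}

A \emph{fake elliptic curve} over $K$ is an abelian surface whose algebra of $K$-endomorphisms is an indefinite quaternion division algebra over $\Q$.

\begin{conj}[\cite{SS}, Conjecture 4.1]\label{conj2}
Let $\frakf$ be a cuspidal newform over $K$ of level $\frakN$, with trivial central character and rational eigenvalues. Then there is either an elliptic curve $E_\frakf/K$ of conductor $\frakN$ or a fake elliptic curve $A_\frakf/K$ of conductor $\frakN^2$ such that, for all $\frakq\nmid\frakN$, respectively
\[
\#E_\frakf(\F_\frakq)=1+\Norm(\frakq)-\frakf(T_\frakq),\qquad
\#A_\frakf(\F_\frakq)=(1+\Norm(\frakq)-\frakf(T_\frakq))^2 .
\]
\end{conj}

\subsection{Frey curve and related facts}
To a non-trivial primitive solution of \eqref{maineqn} with $p\ge7$ we attach, as in \cite{BVY} and \cite{IKO}, the curve
\begin{equation}\label{Frey}
E:\ Y^2+3cXY+b^pY=X^3,
\end{equation}
with
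\[
c_4=9c(9a^p+b^p),\qquad \Delta_E=27(ab^3)^p,\qquad j_E=\frac{27c^3(9a^p+b^p)^3}{(ab^3)^p}.
\]
The point $(0,0)$ has order $3$. For $\frakq\neq\lambda$ put
\[
\mathcal A(\frakq)=\{t\in\Z:\ t^2\le4\Norm(\frakq),\ t\equiv\Norm(\frakq)+1 \pmod 3\}.
\]

\begin{lemma}[\cite{FS}, Lemma 3.4]\label{inertia}
Let $E'/K$ be an elliptic curve, $p\ge5$ and $\frakq\nmid p$. The order of $\overline\rho_{E',p}(I_\frakq)$ is divisible by $p$ exactly when $v_\frakq(j_{E'})$ is negative and prime to $p$.
\end{lemma}

\begin{lemma}\label{frey}
The Frey curve has the following properties.
\begin{enumerate}[(i)]
\item At $\frakq\ne\lambda$ the model \eqref{Frey} is minimal. The reduction is multiplicative if $\frakq\mid ab$ and good otherwise.
\item If $\lambda\mid ab$, then $v_\lambda(j_E)<0$ and $p\mid\#\rhobar(I_\lambda)$. Otherwise $E$ has potentially good reduction at $\lambda$.
\item $\rhobar$ is finite flat above $p$, and its Serre conductor $\frakN_E$ is a power of $\lambda$ with bounded exponent. If $e=1$ and $\lambda\nmid a$, then $\frakN_E\in\{\lambda,\lambda^2,\lambda^3\}$.
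\item For $\frakq\nmid3p$, the trace of $\rhobar(\Frob_\frakq)$ is the reduction of an element of $\mathcal A(\frakq)\cup\{\pm(\Norm(\frakq)+1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\frakq\neq\lambda$ divides $ab$, then $\frakq\nmid c_4$. This gives (i), and (iv) follows using the point of order $3$. We have $v_\lambda(j_E)=3e-pv_\lambda(a)$ if $\lambda\mid a$, and $v_\lambda(j_E)=9e-3pv_\lambda(b)$ if $\lambda\mid b$. Hence (ii) follows from Lemma \ref{inertia}. The first sentence of (iii) holds because $p\mid v_\frakq(\Delta_E)$ for $\frakq\ne\lambda$, and the conductor exponent at $\lambda$ is at most $2+3e$. For $e=1$, Tate's algorithm gives the exponent $1$ if $\lambda\mid b$, and $2$ or $3$ if $\lambda\nmid ab$; see \cite[Lemma 2.4]{IKO}.
\end{proof}

\section{Properties of Galois representations}

In this section we prove Theorem \ref{thm3}. Put $\nu=\frac12\#\calO_K^\times$, so that $\nu=2$ for $\Q(i)$ and $\nu=1$ otherwise. Throughout the section we assume that
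\begin{equation}\label{bound}
p\nmid D_K\qquad\text{and}\qquad p-1>\Big(\frac{12h_K}{\nu}-2\Big)\sqrt p .
\end{equation}
This implies $p\ge19$ and $p>12h_K+1$. The inequality holds for $p\ge103$ if $h_K=1$, and for $p\ge19$ if $K=\Q(i)$.

\subsection{Newforms of rank zero over $K$}
Let $G=\PGL_2(\F_p)$, let $U$ be its upper unipotent subgroup, and let $\St$ be the Steinberg representation, so that $\C[\mathbb P^1(\F_p)]=1\oplus\St$. The normalizers $N_{\rm s}$ and $N_{\rm ns}$ of a split and a non-split Cartan subgroup of $G$ satisfy \cite{dSE}
\begin{equation}\label{chen}
\C[G/N_{\rm s}]\cong\C[G/N_{\rm ns}]\oplus\St .
\end{equation}
Estimates of the next kind are due to Katz \cite{Katz} and to Li and Meemark \cite{LM}. We include a proof of the form we need.

\begin{lemma}\label{spherical}
Let $T\subset G$ be a Cartan subgroup with normalizer $N$. Let $\pi\ne\St$ be an irreducible unitary representation of $G$ with $\dim\pi>1$, and let $v$ be a unit vector fixed by $N$. Then $|\langle gv,v\rangle|\le 2\sqrt p/(p-1)$ for all $g\notin N$.
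\end{lemma}

\begin{proof}
Diagonalize $T$ over $\overline\F_p$, and let $(g_{ij})$ be the matrix of a lift of $g$.

Suppose first that some $g_{ij}$ is zero. Since $g\notin N$, the group $T$ must be split. We may then take it to be diagonal, and $g\in NuN$ with $1\ne u\in U$. The vector $\sum_{u'\in U}u'v$ is fixed by the Borel subgroup $TU$, so it is zero. As $T$ permutes $U\setminus\{1\}$ transitively, we get $\langle gv,v\rangle=-1/(p-1)$.

Now suppose that no $g_{ij}$ is zero. The character table of $G$ gives $\dim\pi^T=1$, whence
\[
\langle gv,v\rangle=\frac1{\#T}\sum_{t\in T}\tr\pi(gt).
\]
It also gives an algebra $F\in\{\F_p\times\F_p,\F_{p^2}\}$, a non-trivial character $\psi$ of $F^\times/\F_p^\times$ and a sign such that $\tr\pi(x)=\pm\sum_\xi\psi(\xi)$ for all non-scalar $x$. Here $\xi$ runs over the elements of $F$ with the same characteristic polynomial as $x$. (For the quadratic twist of $\St$ one must subtract the Legendre symbol of $\det x$, whose sum over $gT$ is zero.)

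Hence, up to sign, $\sum_t\tr\pi(gt)$ is the sum of $\psi(\xi)$ over the $\F_p$-points $(t:\xi)$ with $\xi$ invertible of a conic. Over $\overline\F_p$ this conic is given in $\mathbb P^3$ by
\[
\xi_1+\xi_2=g_{11}t_1+g_{22}t_2,\qquad \xi_1\xi_2=\det(g)\,t_1t_2 .
\]
It is smooth because $g_{12}g_{21}\ne0$. Since $g_{11}g_{22}\neq0$, it has exactly four geometric points with $\xi_1\xi_2=0$, each a simple zero or pole of $\xi_1/\xi_2$. Weil's bound for a tame character on a curve of genus zero, ramified at four points, shows that the sum has absolute value at most $2\sqrt p$. Finally $\#T\ge p-1$.
\end{proof}

Let $f$ be a classical newform of weight two, trivial character and level dividing $3p^2$. We say that $f$ has \emph{type} $\pi$ if $\pi$ occurs in the $(1+pM_2(\Z_p))$-invariants of the local component of $f$ at $p$. Let $\chi_K$ be the quadratic character of $K$. We call $f$ \emph{good} if $L(f,1)L(f\otimes\chi_K,1)\ne0$. We use two known theorems.

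\begin{theorem}[\cite{Wa}, Th\'eor\`eme 2]\label{wald}
Let $B$ be a quaternion algebra over $\Q$ containing $K$. Let $\Pi'$ be an infinite-dimensional cuspidal automorphic representation of $B^\times$ with trivial central character, and let $\Pi$ be its Jacquet--Langlands transfer. If some $\varphi\in\Pi'$ has non-zero integral over $K^\times\A_\Q^\times\backslash\A_K^\times$, then $L(\frac12,\Pi)L(\frac12,\Pi\otimes\chi_K)\ne0$.
\end{theorem}

\begin{theorem}[\cite{KL}; \cite{Kato}, Corollary 14.3]\label{kato}
If $f$ is good and $A_f/\Q$ is its abelian variety, then $A_f(K)$ is finite.
\end{theorem}

\begin{prop}\label{nonvanishing}
Let $\pi$ be an irreducible representation of $G$ with $\dim\pi>1$, having a non-zero vector fixed by $N_{\rm s}$ or by $N_{\rm ns}$. Then there is a good newform of type $\pi$.
\end{prop}

\begin{proof}
Let $B$ be the quaternion algebra ramified at $3$ and $\infty$. As $3$ does not split in $K$, there is a maximal order $\calO$ of $B$ containing $\calO_K$. The algebra $B$ has class number one, so $\widehat B^\times=B^\times\widehat\calO^\times$. The group $\Gamma=\calO^\times/\{\pm1\}$ has order $6$. Fix an isomorphism $\calO/p\calO\cong M_2(\F_p)$, and let $\widehat\calO^\times$ act on $\pi$ through $G$. The image $T$ of $\widehat\calO_K^\times$ in $G$ is a Cartan subgroup. Let $x_1=1,x_2,\dots,x_{h_K}\in\widehat K^\times$ represent the ideal classes. Write $x_i\in B^\times k_i$ with $k_i\in\widehat\calO^\times$ and $k_1=1$.

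Suppose that $\pi\ne\St$. By \eqref{chen} there is a unit vector $v$ fixed by the normalizer of $T$. Define a function on $B^\times\backslash\widehat B^\times/\widehat\Q^\times$ by
\[
\varphi(yk)=\sum_{\gamma\in\Gamma}\langle\gamma kv,v\rangle\qquad(y\in B^\times,\ k\in\widehat\calO^\times).
\]
It is right invariant under $\widehat\calO_K^\times$, so its toric period is a positive multiple of
\[
\sum_{i=1}^{h_K}\sum_{\gamma\in\Gamma}\langle\gamma k_iv,v\rangle .
\]
The $\nu$ terms with $i=1$ and $\gamma\in\calO_K^\times/\{\pm1\}$ equal $1$. By Lemma \ref{spherical}, every other term equals $1$ or has absolute value at most $2\sqrt p/(p-1)$. The real part of the sum is therefore at least
\[
\nu-(6h_K-\nu)\frac{2\sqrt p}{p-1},
\]
which is positive by \eqref{bound}. So the projection of $\varphi$ to some irreducible automorphic representation has non-zero period. Like $\varphi$, this projection is $\pi$-isotypic under $\widehat\calO^\times$. In particular the representation is not a character, and it corresponds to a newform of type $\pi$. This newform is good by Theorem \ref{wald}.

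Now let $\pi=\St$. If $p$ splits in $K$, take an Eichler order of level $p$ in $B$ containing $\calO_K$. If $p$ is inert, take a maximal order containing $\calO_K$ in the algebra ramified at $p$ and $\infty$. By the mass formula the class set of this order has at least $(p+1)/6$, respectively $(p-1)/12$, elements. Both numbers exceed $h_K$. Hence there is a function on the class set which equals $1$ on the image of $\widehat K^\times$ and is orthogonal to the constants. It is cuspidal and has non-zero period. As there are no cusp forms of level $3$, we obtain a good newform of level $3p$ or $p$. Such a form has type $\St$.
\end{proof}

\subsection{Formal immersion}
Let $\widetilde X/\Q$ be the compactified coarse moduli curve of triples $(E',C,\alpha)$, where $C\subset E'$ has order $3$ and $\alpha:E'[p]\to\F_p^2$ is an isomorphism taken up to scalars. It has two geometric components and good reduction outside $3p$. The group $G$ acts by $\alpha\mapsto g\alpha$, and hence on $\Omega=H^0(\widetilde X_{\overline\Q},\Omega^1)$ by $g\omega=(g^{-1})^*\omega$. For each $\pi$ as in Proposition \ref{nonvanishing}, fix a good newform $f_\pi$ of type $\pi$. Fix also a copy $V_\pi\subset\Omega$ of $\pi$ consisting of $f_\pi$-eigenvectors which are new away from $p$.

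Let $H\in\{N_{\rm s},N_{\rm ns}\}$ and $X=H\backslash\widetilde X$. This curve is geometrically connected, and its Jacobian is isogenous over $\Q$ to a product of varieties $A_f$. Let $A$ be the quotient of the Jacobian made up of all the factors $A_{f_\pi}$. Then $A(K)$ is finite by Theorem \ref{kato}, and every element of $\sum_\pi V_\pi^H$ is the pull-back of a differential on $A$.

Fix a primitive $p$-th root of unity $\zeta$. Let $\alpha_0$ be the level structure on the Tate curve $\mathbb G_m/z^{p\Z}$ given by the basis $(\zeta,z)$. For $g\in G$, write the expansion of $\omega\in\Omega$ along $(\mathbb G_m/z^{p\Z},\mu_3,g\alpha_0)$ as
\[
\sum_{n\ge1}c_n(\omega,g)\,z^n\,\frac{dz}z .
\]
Put $u=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and $d_n=\left(\begin{smallmatrix}1&0\\0&n\end{smallmatrix}\right)$. The definitions and the substitution $z\mapsto\zeta z$ give
\begin{equation}\label{equiv}
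c_n(h\omega,g)=c_n(\omega,h^{-1}g),\qquad c_n(\omega,gu)=\zeta^nc_n(\omega,g).
\end{equation}
For a prime $r\nmid3p$, listing the subgroups of order $r$ of the Tate curve gives
\[
c_n(T_r\omega,g)=c_{rn}(\omega,gd_r^{-1})+r\,c_{n/r}(\omega,gd_r).
\]
The same formula holds on $V_\pi$ for $r=3$, without the last term if $3$ divides the level of $f_\pi$. By induction,
\begin{equation}\label{hecke}
c_n(\omega,g)=a_n(f_\pi)\,c_1(\omega,gd_n)\qquad(\omega\in V_\pi,\ p\nmid n).
\end{equation}

\begin{prop}\label{immersion}
Let $q\nmid p(p^2-1)$ be a prime, fix an embedding $\overline\Q\subset\overline\Q_q$, and let $g_0\in G$. There is $\omega\in\sum_\pi V_\pi^H$ with $c_1(\omega,g_0)=1$ and $c_n(\omega,g_0)\in\overline\Z_q$ for all $n$.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the space of functions $\Phi:G\to\overline\Q$ with $\Phi(gu)=\zeta\Phi(g)$, on which $G$ acts by left translation. This is the Gelfand--Graev representation. It is the direct sum of the irreducible representations $\pi$ with $\dim\pi>1$, each taken once. Each of them satisfies $\dim\pi-\dim\pi^U=p-1$. By \eqref{equiv}, the map $W:\Omega\to\mathcal G$ with $W(\omega)=c_1(\omega,\cdot)$ is equivariant.

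Call a differential \emph{integral} if it extends to the smooth model of $\widetilde X$ over $\overline\Z_q$. This property is preserved by $G$, and an integral differential has integral expansions at all cusps. By the $q$-expansion principle, integrality can be tested on the expansions with $g$ diagonal, since those cusps meet both components.

Let $e_U=\frac1p\sum_{u'\in U}u'$ and $\omega\in V_\pi$. For diagonal $g$, formula \eqref{equiv} shows that the expansion of $(1-e_U)\omega$ is obtained from that of $\omega$ by deleting the terms with $p\mid n$. By \eqref{hecke}, it follows that $(1-e_U)\omega$ vanishes if $W(\omega)=0$, and is integral if $W(\omega)$ has values in $\overline\Z_q$. This has two consequences.

First, $W(V_\pi)\neq0$, because $U$ acts non-trivially on $\pi$. Hence $W$ maps $V_\pi$ isomorphically onto the $\pi$-component of $\mathcal G$.

Secondly, if $W(\omega)$ has values in $\overline\Z_q$, then $\omega$ is integral. Indeed $(1-e_U)h\omega$ is then integral for every $h\in G$, and Schur's lemma gives
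\[
\frac1{\#G}\sum_{h\in G}h^{-1}(1-e_U)h\omega=\frac{p-1}{\dim\pi}\,\omega .
\]
Here $\#G=p(p^2-1)$, $p-1$ and $\dim\pi$ are units at $q$.

As $p\nmid\#H$, there is a function $\Phi\in\mathcal G^H$ supported on $Hg_0U$ with $\Phi(hg_0u^k)=\zeta^k$ for $h\in H$. Its isotypic components $\Phi_\pi$ are fixed by $H$, and have values in $\overline\Z_q$ because $q\nmid\#G$. If $\Phi_\pi\ne0$, then $\pi$ is among the representations of Proposition \ref{nonvanishing}. So $\Phi_\pi=W(\omega_\pi)$ for an integral $\omega_\pi\in V_\pi^H$, and we take $\omega=\sum\omega_\pi$.
\end{proof}

\begin{prop}\label{integral}
Let $E'/K$ be an elliptic curve with a $K$-rational subgroup $C$ of order $3$. If the image of $\overline\rho_{E',p}$ lies in the normalizer of a Cartan subgroup, then $v_\frakq(j_{E'})\ge0$ for all $\frakq\nmid p(p^2-1)$.
\end{prop}

\begin{proof}
Suppose that $v_\frakq(j_{E'})<0$. The residue characteristic $q$ of $\frakq$ is at least $5$. Over $\overline K_\frakq=\overline\Q_q$ the curve $E'$ is a Tate curve. Replacing $(E',C)$ by $(E'/C,E'[3]/C)$ if necessary, we may assume that $C=\mu_3$. For the appropriate $H$ we obtain a point $P\in X(K)$. It is the image of $(\mathbb G_m/z_0^{p\Z},\mu_3,g_0\alpha_0)$ for some $g_0\in G$ and some non-zero $z_0\in\overline\Q_q$. The Galois image has order prime to $p$, so $p\mid v_\frakq(j_{E'})$ by Lemma \ref{inertia}. Thus $v(z_0)\ge1/2$, where $v(q)=1$.

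Let $x\in X$ be the cusp given by $z=0$, and let $x_1,\dots,x_m$ be its conjugates over $\Q$. In the identity
\[
m(P-x)=\Big(mP-\sum x_i\Big)+\sum(x_i-x)
\]
the first term is $K$-rational, and the second is torsion by the Manin--Drinfeld theorem. Hence the image of $P-x$ in $A$ is torsion. Take $\omega$ as in Proposition \ref{immersion}. Since $\omega$ comes from $A$, the $q$-adic abelian integral $\int_x^P\omega$ vanishes. The points $x$ and $P$ lie in one residue disc, so the integral can be computed term by term \cite{Col}:
\[
0=z_0+\sum_{n\ge2}\frac{c_n(\omega,g_0)}n z_0^n .
\]
As $q\geq5$, we have $(n-1)/2>v(n)$ for all $n\ge2$. Every term of the sum therefore has valuation greater than $v(z_0)$, a contradiction.
\end{proof}

\subsection{Normalizers of Cartan subgroups}

\begin{prop}\label{cartan}
Let $E$ be the Frey curve of a non-trivial primitive solution. Then the image of $\rhobar$ does not lie in the normalizer of a Cartan subgroup.
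\end{prop}

\begin{proof}
Suppose that it does. Then $\lambda\nmid ab$ by Lemma \ref{frey}(ii). If $a$ and $b$ were both units, then $|c|^3\le2$, so $c$ would be a unit too. But no unit of $K$ is a sum of two units. Hence $M=\max(|a|,|b|)\ge\sqrt2$.

Let $\frakq\mid ab$ lie above $q$. By Proposition \ref{integral}, $q\mid p(p^2-1)$. We claim that $\chi_p(G_\frakq)\not\subset\{\pm1\}$. This is clear for $q=p$ and for $q=2$. Otherwise $q\ge5$ divides $p\pm1$, so $p\ge2q-1$ and $q\not\equiv\pm1\pmod p$. The claim can then fail only if $q^2+1=pm$ for an integer $m$. Such an $m$ is even and congruent to $\pm1$ modulo $q$. This gives $pm\ge(2q-1)(q-1)>q^2+1$, and the claim follows.

Choose $\sigma\in G_\frakq$ with $\chi_p(\sigma)\ne\pm1$. Up to a common sign, $\sigma$ has eigenvalues $\chi_p(\sigma)$ and $1$ on $E[p]$, and the subgroup $\mu_p$ of the Tate curve is an eigenline. The trace is non-zero, so $\rhobar(\sigma)$ lies in the Cartan subgroup. That subgroup is therefore split. If $L_1,L_2\subset E[p]$ are its two stable lines, we have shown that $\mu_p\in\{L_1,L_2\}$ at every prime dividing $ab$.

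Fix an invariant differential $\omega_E\neq0$ on $E$. Let $\omega_i$ be the differential on $E/L_i$ which pulls back to $\omega_E$, and put
\[
\delta_i=\frac{\Delta(E/L_i,\omega_i)}{\Delta(E,\omega_E)},\qquad\delta=\delta_1\delta_2\in K^\times .
\]
A N\'eron differential of $E/L_i$ pulls back to an integral multiple of one of $E$. So at each finite place of a field over which the $L_i$ are rational and $E$ is semistable,
\[
v(\delta_i)\ge v(\Delta_{\min}(E/L_i))-v(\Delta_{\min}(E)).
\]
The right side is zero at places not dividing $ab$. At a place dividing $ab$ it equals $(p-1)v(\Delta_E)$ if $L_i=\mu_p$, and is at least $-v(\Delta_E)$ otherwise. Hence $(ab^3)^{p(p-2)}$ divides $\delta$ in $\calO_K$, and
\begin{equation}\label{lower}
|\delta|\ge M^{p(p-2)}.
\end{equation}

For an upper bound, let $\tau$ and $\tau_i$ in the standard fundamental domain represent $E$ and $E/L_i$ over $\C$. Comparing the covolumes of the period lattices gives $|\delta_i|=p^6F(\tau_i)/F(\tau)$, where
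\[
F(\tau)=y^6\exp(-2\pi y)\prod_{n\ge1}|1-\exp(2\pi in\tau)|^{24},\qquad y=\operatorname{Im}\tau .
\]
On the fundamental domain $y\ge\sqrt3/2$ and the product lies between $0.89$ and $1.12$. Also $y^6\exp(-2\pi y)<0.0019$ for all $y>0$. Thus $F(\tau_i)<0.0022$ and $F(\tau)>0.375\exp(-2\pi y)$. By \cite[Lemma 1]{BMZ} we have $\exp(2\pi y)\le|j_E|+2079$. Moreover
\[
|j_E|\le\frac{27\cdot2M^p\cdot(10M^p)^3}{M^p}=54000M^{3p}.
\]
It follows that $|\delta_i|\le340\,p^6M^{3p}$. Together with \eqref{lower} this gives
\[
2^{p(p-8)/2}\le M^{p(p-8)}\le340^2p^{12},
\]
which is false for $p\ge19$.
\end{proof}

\subsection{Irreducibility of Galois representations}
For a character $\theta$ of $G_K$, let $\theta_\frakq$ be the corresponding character of $K_\frakq^\times$, with uniformizers sent to arithmetic Frobenius elements. The next lemma will also be applied to fake elliptic curves.

\begin{lemma}\label{character}
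Let $\ell\ge5$ be a prime. Let $\theta:G_K\to\overline\F_\ell^\times$ be unramified outside $3\ell$, with $\theta^{12}$ unramified at $\lambda$, and suppose that
\begin{equation}\label{signature}
\prod_{\frakl\mid\ell}\theta_\frakl(x)=x^{-1}\bmod\ell\qquad\text{for all }x\in\Z_\ell^\times .
\end{equation}
Then $3$ ramifies in $K$. If $q\equiv1\pmod3$ is a prime with $q\ne\ell$ and $q\calO_K=\frakq^2$, then $\theta(\Frob_\frakq)^6=q^3$. If moreover $\theta(\Frob_\frakq)$ is a root of $X^2-tX+q$ for some $t\in\mathcal A(\frakq)$, then $\ell\mid R_q$.
\end{lemma}

\begin{proof}
Artin reciprocity for $-1\in K^\times$ gives $\theta_\lambda(-1)=-1$. If $3$ were inert, $K_\lambda$ would contain a primitive eighth root of unity $\xi$. Then $\theta_\lambda(-1)=\theta_\lambda(\xi)^{12}=1$, a contradiction.

Reciprocity for $q\in K^\times$ gives $\theta(\Frob_\frakq)^2\theta_\lambda(q)=q$. Since $q$ is a fourth power in $\Z_3^\times$, the element $\eta=\theta_\lambda(q)$ satisfies $\eta^3=1$. This proves the second assertion. Under the last hypothesis, $t^2=q(2+\eta+\eta^{-1})\in\{q,4q\}$ in $\F_\ell$, so $\ell\mid R_q$.
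\end{proof}

\begin{prop}\label{irreducible}
Let $K$ be admissible and let $E$ be the Frey curve of a non-trivial primitive solution. Then $\rhobar$ is irreducible if $p$ is large in terms of $K$. If $h_K=1$, condition \eqref{bound} suffices.
\end{prop}

\begin{proof}
Suppose that $\rhobar$ is reducible, with diagonal characters $\theta,\theta':G_K\to\F_p^\times$. They are unramified outside $3p$. If $\lambda\mid ab$, their squares are unramified at $\lambda$. If $\lambda\nmid ab$, then $\rhobar(I_\lambda)$ embeds in the non-abelian group $\Z/3\Z\rtimes\Z/4\Z$ \cite{Kr}. In both cases the twelfth powers are unramified at $\lambda$.

Let $\frakp\mid p$. As $p$ is unramified in $K$, supersingular reduction at $\frakp$ would make $\rhobar$ irreducible. So the reduction is ordinary or multiplicative, and $\{\theta,\theta'\}=\{1,\chi_p\}$ on $I_\frakp$ \cite[Sections 1.11 and 1.12]{Se}. There are two cases.

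\begin{enumerate}
\item \emph{Both characters are ramified above $p$.} Then $p$ splits, and $\theta$ satisfies \eqref{signature} with $\ell=p$. By Lemma \ref{character}, $3$ ramifies in $K$. In particular $h_K>1$, since a generator of $\lambda$ would have square $\pm3$. By admissibility some prime $q\equiv1\pmod 3$ ramifies, say $q\calO_K=\frakq^2$. If $E$ has good reduction at $\frakq$, the lemma gives $p\mid R_q$. Otherwise $\theta(\Frob_\frakq)\in\{\pm1,\pm q\}$, and the lemma gives $p\mid q^3-1$. So $p$ is bounded.

\item \emph{One character, say $\theta$, is unramified above $p$.} Then $\theta^{12h_K}=1$. So $E$, or a $p$-isogenous curve, has a point of order $p$ over a field of degree at most $24h_K$. Merel's theorem \cite{Mer} bounds $p$.

Suppose that $h_K=1$, so that $3$ is inert and $\theta(G_K)=\theta(I_\lambda)$. If $\lambda\mid ab$, then $\theta^2=1$. If $\lambda\nmid ab$, then $v_\lambda(\Delta_E)=3$, so $4$ divides $\#\rhobar(I_\lambda)$. This group is abelian, being a subgroup of order prime to $p$ of a Borel subgroup, and hence it has order $4$. In both cases $\theta^4=1$. Over the field cut out by $\theta^2$, which has degree at most $4$ over $\Q$, a quadratic twist then has a point of order $p$. By \cite{DKSS} this forces $p\le17$, contrary to \eqref{bound}.\qedhere
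\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $C_K$ so that \eqref{bound} and Proposition \ref{irreducible} apply. For $h_K=1$ the stated values suffice. By Propositions \ref{cartan} and \ref{irreducible}, the image of $\rhobar$ lies in no Borel subgroup and in no normalizer of a Cartan subgroup. The projective image of inertia above $p$ contains an element of order at least $p-1$ \cite{Se}, so the projective image is not $A_4$, $S_4$ or $A_5$. By Dickson's classification the image contains $\SL_2(\F_p)$. The determinant $\chi_p$ is surjective because $p\nmid D_K$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first determine the abelian varieties which Conjecture \ref{conj2} can produce.

\begin{prop}\label{true}
Let $E'/K$ be an elliptic curve with a $K$-rational $3$-isogeny and good reduction away from $\lambda$. Then $E'$ has CM by an order of $\Q(\sqrt{-3})$.
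\end{prop}

\begin{proof}
The usual parametrization of $X_0(3)$ gives $s\in K^\times$ with
\[
j_{E'}=\frac{27(s+1)(9s+1)^3}{s}.
\]
We may assume that $j_{E'}\ne0$. For $\frakq\ne\lambda$, good reduction implies that $v_\frakq(j_{E'})$ is non-negative and divisible by $3$. Hence $v_\frakq(s)=0$ and $3\mid v_\frakq(s+1)$. So $\Norm(s+1)$ is a power of $3$ times a cube.

Either $\lambda=3\calO_K$ or $\lambda$ is not principal. Thus $s=\pm3^k$, or $K=\Q(i)$ and $s=\pm i3^k$, with $k\in\Z$. Accordingly $3^{|k|}\pm1$ or $9^{|k|}+1$ is a positive cube. The only solution of $3^n\pm1=m^3$ with $m\ge1$ is $3^2-1=2^3$, because the factor $m^2\pm m+1$ of $m^3\mp1$ is never divisible by $9$. As $j_{E'}\neq0$, we get $s=-9$. Then $j_{E'}=-12288000$, which is the CM invariant of discriminant $-27$.
\end{proof}

\begin{prop}\label{fake}
Let $K$ be admissible. There is no fake elliptic curve $A'/K$ with good reduction away from $\lambda$ such that $3\mid\#A'(\F_\frakq)$ for all $\frakq\ne\lambda$.
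\end{prop}

\begin{proof}
Suppose that $A'$ exists. After an isogeny, its endomorphism ring is a maximal order in a quaternion algebra $B'$. Let $\ell$ be a prime ramified in $B'$, and let $\mathfrak I$ be the two-sided ideal of reduced norm $\ell$. Then $A'[\mathfrak I]$ is a line over $\F_{\ell^2}$, on which $G_K$ acts by a character $\theta:G_K\to\F_{\ell^2}^\times$. We recall the following from \cite{Jo}. We have $\theta^{\ell+1}=\chi_\ell$, and $\theta^{12}$ is unramified outside $\ell$. At a prime $\frakq\nmid\ell$ of good reduction, $\theta$ is unramified and there is an integer $t_\frakq$ with $t_\frakq^2\le4\Norm(\frakq)$ such that
\[
\#A'(\F_\frakq)=(1-t_\frakq+\Norm(\frakq))^2,\qquad t_\frakq\equiv(\theta+\theta^\ell)(\Frob_\frakq)\pmod\ell .
\]
Our hypothesis says that $t_\frakq\in\mathcal A(\frakq)$.

If $\ell=3$, the norm of $1-\theta(\Frob_\frakq)$ to $\F_3$ vanishes for all $\frakq\ne\lambda$. Then $\theta=1$ and $\chi_3=1$, contrary to $K\ne\Q(\sqrt{-3})$. Since $B'$ is ramified at two or more primes, we may therefore take $\ell\ge5$.

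We now verify \eqref{signature}. The action of $B'$ on the Lie algebra of $A'$ shows that $K$ splits $B'$. So there is a single prime $\frakl$ above $\ell$, with ramification index $\epsilon\in\{1,2\}$. Let $\psi_1$ and $\psi_2=\psi_1^\ell$ be the fundamental characters of level two of $I_\frakl$. As $A'$ has good reduction at $\frakl$, Raynaud's theorem \cite[Section 3.4]{Ray} gives
\[
\theta|_{I_\frakl}=\psi_1^m\psi_2^n,\qquad 0\le m,n\le\epsilon .
\]
We have $\chi_\ell=(\psi_1\psi_2)^\epsilon$ on $I_\frakl$. Hence $m+n\equiv\epsilon\pmod{\ell-1}$, and so $m+n=\epsilon$. If $\epsilon=1$, the residue field is $\F_{\ell^2}$ and $\theta|_{I_\frakl}$ is $\psi_1$ or $\psi_2$. If $\epsilon=2$, the residue field is $\F_\ell$, so $\theta^{\ell-1}$ is trivial on $I_\frakl$. Then $\ell+1$ divides $m-n$, and $\theta|_{I_\frakl}=\psi_1\psi_2$.

In both cases $\theta|_{I_\frakl}$ is a fundamental character whose level is the residue degree. By \cite[Proposition 3]{Se}, $\theta_\frakl$ sends a unit to the inverse of its residue class, or to a conjugate of this inverse. This proves \eqref{signature}.

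Lemma \ref{character} now shows that $3$ ramifies in $K$, and that $\ell\mid R_q$ for every prime $q\equiv1\pmod3$ dividing $D_K$. (For $q=\ell$ this holds by the definition of $R_q$.) So $K$ is not admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that there are non-trivial primitive solutions for infinitely many $p$. By Theorem \ref{thm3} we may assume that $\rhobar$ is surjective for all of them. Apply Lemma \ref{frey}(iii), Conjecture \ref{conj1} and Proposition \ref{lift}. Only finitely many complex eigenforms occur. Hence there is one eigenform $\frakf$, of level a power of $\lambda$, such that
\begin{equation}\label{congruence}
\tr\rhobar(\Frob_\frakq)\equiv\frakf(T_\frakq)\qquad(\frakq\nmid3p)
\end{equation}
modulo a prime above $p$, for infinitely many of these $p$.

The eigenvalues of a non-cuspidal eigenform are given by a sum of two algebraic Hecke characters \cite{Ha}. As $\rhobar$ is absolutely irreducible, $\frakf$ is cuspidal, and we may take it to be new. For fixed $\frakq\neq\lambda$, letting $p$ grow in Lemma \ref{frey}(iv) gives
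\begin{equation}\label{values}
\frakf(T_\frakq)\in\mathcal A(\frakq)\cup\{\pm(\Norm(\frakq)+1)\}.
\end{equation}
In particular the eigenvalues are rational. The matrices of trace zero make up a proportion $p/(p^2-1)$ of $\GL_2(\F_p)$. By \eqref{congruence} and Chebotarev's theorem,
\begin{equation}\label{zeros}
\{\frakq:\frakf(T_\frakq)=0\}\ \text{has upper density less than }1/2 .
\end{equation}
The central character $\varepsilon$ of $\frakf$ has finite order and satisfies $\frakf(T_\frakq)=\varepsilon(\frakq)\overline{\frakf(T_\frakq)}$. It is trivial by \eqref{zeros}.

Conjecture \ref{conj2} now gives $E_\frakf$ or $A_\frakf$, with good reduction away from $\lambda$. The Hasse--Weil bound excludes the values $\pm(\Norm(\frakq)+1)$ in \eqref{values}. So the number of points over $\F_\frakq$ is divisible by $3$ for all $\frakq\ne\lambda$, and Proposition \ref{fake} rules out $A_\frakf$. By the Chebotarev and Brauer--Nesbitt theorems, $E_\frakf[3]$ has semisimplification $1\oplus\chi_3$. Thus $E_\frakf$ has a $K$-rational $3$-isogeny, and by Proposition \ref{true} it has CM by an order of $\Q(\sqrt{-3})$. Then $\frakf(T_\frakq)=0$ for all $\frakq\neq\lambda$ inert in $K(\sqrt{-3})$, which contradicts \eqref{zeros}.
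\end{proof}

\subsection{Numerical examples}\label{sec:examples}
The first values of $R_q$ have the following prime divisors.
\begin{center}
\begin{tabular}{|c|c|}
\hline
$q$ & primes $\ell\ge5$ dividing $R_q$\\
\hline\hline
$7$ & $7$\\
$13$ & $13,\ 17$\\
$19$ & $5,\ 17,\ 19$\\
\hline
\end{tabular}
\end{center}
Hence $K$ is admissible whenever $D_K$ is divisible by $3\cdot7\cdot13$ or by $3\cdot7\cdot19$.

\begin{prop}
Admissible fields have density $5/8$ among imaginary quadratic fields ordered by $|D_K|$.
\end{prop}

\begin{proof}
The prime $3$ is inert with density $3/8$ and ramified with density $1/4$. So it suffices to show that the ramified fields which are not admissible have density zero. Fix $y$. The fields whose discriminant has no prime factor $q_0\le y$ with $q_0\equiv1\pmod3$ have a density which tends to $0$ as $y\to\infty$.

Suppose that $3\mid D_K$, that $D_K$ has such a factor $q_0$, and that $K$ is not admissible. The condition then fails for some $\ell\geq5$ dividing $R_{q_0}$, so $\ell$ lies in a finite set depending only on $y$. If $q$ is a quadratic non-residue modulo $\ell$, then $\ell\nmid R_q$. Hence $D_K$ has no prime factor $q\equiv1\pmod3$ which is a non-residue modulo $\ell$. The reciprocals of these primes have divergent sum, so for each $\ell$ such discriminants have density zero.
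\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $K=\Q(\sqrt{-d})$ with $d\in\{1,7,19,43,67\}$. Then $h_K=1$ and $3$ is inert. In place of Conjecture \ref{conj2} we use the following computations of I\c{s}\i k, Kara and \"Ozman \cite[Section 5]{IKO}, which we have not repeated.
\begin{enumerate}[(a)]
\item Mod $p$ eigenforms of level $\lambda$, $\lambda^2$ or $\lambda^3$ lift to complex eigenforms when $p>\ell_K$. Here $\ell_K=3,3,5,199,67$ for $d=1,7,19,43,67$ respectively.
\item To each cuspidal newform $\frakf$ of level dividing $\lambda^3$ they attach an integer $C_\frakf$, which is divisible by $p$ whenever \eqref{congruence} holds. Exactly one form has $C_\frakf=0$, and it has CM. For $d=1$ there is no other form. For the other fields, the prime divisors of the non-zero $C_\frakf$ are at most $23$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(a,b,c)$ be a non-trivial primitive solution with $p\ge p_d$. Exchanging $a$ and $b$ if necessary, we may assume that $\lambda\nmid a$. Then $\frakN_E\in\{\lambda,\lambda^2,\lambda^3\}$ by Lemma \ref{frey}. We have $p\nmid D_K$, so $\rhobar$ is surjective by Theorem \ref{thm3}. Since $p>\ell_K$, Conjecture \ref{conj1} and (a) give a complex eigenform $\frakf$ satisfying \eqref{congruence}. As before, $\frakf$ is cuspidal, can be taken new of level dividing $\lambda^3$, and satisfies \eqref{zeros}. By (b) it has CM. Its eigenvalues therefore vanish on a set of primes of density $1/2$, a contradiction.
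\end{proof}

\begin{remark}
The proof of Case II of \cite[Theorem 1.2]{IKO} discards the CM form on the ground that the Frey curve does not have CM. A congruence modulo $p$ with that form shows only that the image of $\rhobar$ lies in the normalizer of a Cartan subgroup. Proposition \ref{cartan} supplies the further argument needed at this point. The computations (a) and (b) do not depend on that step.
\end{remark}

\begin{remark}
One expects the conclusion of Theorem \ref{thm1} for every imaginary quadratic field other than $\Q(\sqrt{-3})$, and without the conjectures. We do not prove this. When $3$ splits, the field does not embed in the algebra $B$, and Proposition \ref{true} can fail. For example, let $k\ge4$ and $\beta=(1+\sqrt{1-4\cdot3^k})/2$. The curve $Y^2+3XY+\beta Y=X^3$ over $\Q(\beta)$ has a point of order $3$ and discriminant $27\beta^3\overline\beta$, so it has good reduction away from $3$. Its $j$-invariant is not integral, so it does not have CM.
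\end{remark}

\end{document}
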